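\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\del}{\partial}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{notn}[thm]{Notation}

\begin{document}

\title{Localization of Arbitrary Coherent $D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the holonomicity hypothesis from the localization algorithm of
Oaku, Takayama and Walther. For every finitely generated module $M$ over
the Weyl algebra, $M[1/f]$ is finitely generated if and only if a
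$b$-function exists. One algorithm decides this and describes $M[1/f]$ in
either case. No other open sets admit such an algorithm: for each fixed
non-affine open subset of affine space, coherence of the direct image is
undecidable.
\end{abstract}
\maketitle

Fix a field $K$ of characteristic zero, put $R=K[x_1,\ldots,x_n]$ and
$X=\operatorname{Spec}R$, and write $D=R\langle\del_1,\ldots,\del_n\rangle$
for the Weyl algebra. Let $M=D^r/J$ be any finitely generated left
$D$-module. If $j:U\hookrightarrow X$ is a Zariski open set, the cohomology
modules of $\int_jj^{-1}M$ are the $D$-modules $H^i(U,M)$. A nonempty $U$
is affine exactly when it has the form $\{f\neq0\}$ with $0\ne f\in R$, and
then only $H^0(U,M)=M_f=R[f^{-1}]\otimes_RM$ can be nonzero. In statements
about algorithms, $K$ is an explicitly given finitely generated extension
of $\Q$.

Kashiwara \cite{K} showed that if $M$ is holonomic on $\{f\ne0\}$, then its
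sections have $b$-functions with respect to $f$, and $M_f$ is holonomic.
Algorithms for $M_f$ were found in \cite{Oa1,OT} for modules holonomic on
$X$, and by Oaku, Takayama and Walther \cite{OTW} under Kashiwara's
hypothesis. The closest later work is Oaku's paper \cite{Oa2}. He points
out that $b$-functions may exist without holonomicity, and he describes
$M_f$ whenever one exists. These results give sufficient conditions for
$M_f$ to be finitely generated. They leave open what happens when there is
no $b$-function.

Here we make no assumption on $M$. We prove that a $b$-function is also
\emph{necessary} for finite generation, and we compute $M_f$ even when it
is not finitely generated (Theorem~\ref{main} and Algorithm~\ref{alg}).
We then settle the same problem for all open sets (Theorem~\ref{neg}).
The outcome is the following dichotomy.
\begin{quote}
\emph{For a fixed open set $U\subseteq X$, there is an algorithm deciding
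from a presentation of $M$ whether $\int_jj^{-1}M$ has coherent cohomology
if and only if $U$ is affine.}
\end{quote}
Undecidability results for power series and polynomial solutions of linear
partial differential equations were derived from Hilbert's tenth problem
in \cite{DL,AP}. They need many variables. Our construction has to work in
codimension two, and it uses counter machines instead.

The last section contains some examples.

\section{The algorithm and its scope}

We begin with the construction of \cite{OTW}, with the sign of $s$
reversed.

\begin{notn}
Let $0\neq f\in R$ and $f_i=\del f/\del x_i$. Let $u_1,\ldots,u_r\in M$ be
the classes of the basis vectors $e_1,\ldots,e_r$ of $D^r$. The space
$E=M_f[s]f^s$ is a $D[s]$-module by the rule
$\del_i(mf^s)=(\del_im+sf_if^{-1}m)f^s$. The shift
\[
t\bigl(m(s)f^s\bigr)=f\,m(s+1)f^s
\]
is a $D$-linear bijection of $E$, and $ts=(s+1)t$. Put
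\[
N=\sum_iD[s]\,(u_if^s),\qquad tN=\sum_iD[s]\,(fu_if^s)\subseteq N,
\qquad \Psi=N/tN .
\]
A \emph{$b$-function} is a nonzero $b\in K[s]$ with $b\Psi=0$.

For $\lambda\in K$ let $M_ff^\lambda=E/(s-\lambda)E$, and let
$N_\lambda=\sum_iD(u_if^\lambda)$ be the image of $N$ in this module. We
identify $M_ff^{\lambda+1}$ with $M_ff^\lambda$ by means of $t$. Then
$N_{\lambda+1}\subseteq N_\lambda$ is the image of $tN$. For $k\in\N$ we
have $N_{-k}=\sum_iD(f^{-k}u_i)\subseteq M_f$.
\end{notn}

The operators $v=t^{-1}$ and $\del_v=(s+2)t$ satisfy $\del_vv=s+2$ and
$v\del_v=s+1$. So $E$ is a module over the Weyl algebra
$D_v=D\langle v,\del_v\rangle$. We regard $s=v\del_v-1$ as an element of
$D_v$ and consider the subalgebra
\[
B=D[s]\langle v\rangle,\qquad vs=(s-1)v .
\]
As in \cite{OTW}, define a ring homomorphism $\phi:D\to B\subseteq D_v$ by
\[
\phi(x_i)=x_i,\qquad \phi(\del_i)=\del_i-f_iv^2\del_v=\del_i-f_isv ,
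\]
and apply it to vectors entry by entry. For $C=B$ or $C=D_v$, let
$I_C\subseteq C^r$ be the left submodule generated by $\phi(J)$ and the
vectors $(1-fv)e_i$.

Put $L=D_v^r/I_{D_v}$. The theorem of \cite{OTW} says that
$L/\del_vL\cong M_f$. To compute this quotient one gives $v$ weight $1$,
$\del_v$ weight $-1$, and all other variables and the $e_i$ weight $0$.
This defines an increasing filtration $F_\bullet L$. The algorithm of
\cite{OTW} then needs a \emph{$b$-function for integration}, that is, a
nonzero polynomial in $v\del_v$ that kills $F_0L/F_{-1}L$.

\begin{thm}\label{main}
Let $M$ be any finitely generated $D$-module. The following conditions are
equivalent.
\begin{enumerate}
\item[(a)] $M_f$ is finitely generated over $D$.
\item[(b)] $M_ff^\lambda$ is finitely generated over $D$ for some
$\lambda\in K$.
\item[(c)] $M_ff^\lambda$ is finitely generated over $D$ for all
$\lambda\in K$.
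\item[(d)] A $b$-function exists.
\item[(e)] $L$ has a $b$-function for integration.
\end{enumerate}
Whether or not they hold, there are a nonzero $c\in K[s]$ and a set
$\Sigma$ of monomials $x^\alpha\del^\beta e_i$ with the following property.
If $\lambda\in K$ and $c(\lambda-k)\neq0$ for all integers $k\ge1$, then
\begin{enumerate}
\item[(i)] the natural map $N/(s-\lambda)N\to N_\lambda$ is an isomorphism;
\item[(ii)] the elements $x^\alpha\del^\beta(u_if^{\lambda-1})$, for
$x^\alpha\del^\beta e_i\in\Sigma$, form a $K$-basis of
$N_{\lambda-1}/N_\lambda$.
\end{enumerate}
Conditions {\rm(a)--(e)} hold if and only if $\Sigma$ is empty.
\end{thm}

The implication (d)$\Rightarrow$(c) is classical, as is (i) when a
$b$-function exists; see \cite[Proposition 1.5]{Oa2}. The new points are
the converse implication and the validity of (i) and (ii) without a
$b$-function. By (a)$\Rightarrow$(e), the search for a $b$-function in
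\cite{OTW} succeeds on every input for which $M_f$ has a finite
presentation at all.

The theorem also gives the exact hypothesis for the existence of a
functional equation in several parameters, as studied for holonomic
modules by Sabbah \cite{Sa}.

\begin{cor}\label{multi}
Let $f=g_1\cdots g_p$ with $g_i\in R$, and write
$g^{\mathbf s}=g_1^{s_1}\cdots g_p^{s_p}$. Then $M_f$ is finitely generated
if and only if there is a nonzero $b\in K[s_1,\ldots,s_p]$ with
\[
b\,u_ig^{\mathbf s}\in\sum_{l=1}^rD[s_1,\ldots,s_p]\,(fu_lg^{\mathbf s})
\qquad(1\le i\le r).
\]
\end{cor}

To describe $c$ and $\Sigma$, fix a term order refining total degree on
the monomials $\mu=x^\alpha\del^\beta e_i$. Order the monomials $s^a\mu$ of
$D[s]^r$ by comparing $\mu$ first and $a$ second. Every nonzero
$g\in D[s]^r$ can then be written as
\begin{equation}\label{lead}
g=c_g(s)\,\mu_g+(\text{terms }s^a\mu\text{ with }\mu<\mu_g),
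\qquad 0\neq c_g\in K[s].
\end{equation}

\begin{alg}\label{alg}
Input: $0\ne f\in R$ and generators $P_1,\ldots,P_m$ of any submodule
$J\subseteq D^r$.

\noindent Output: $k_0\in\N$ and $Q_1(s),\ldots,Q_l(s)\in D[s]^r$ such that
for \emph{every} $k\ge k_0$ the assignment $e_i\mapsto f^{-k}u_i$ gives an
isomorphism
\[
D^r/D\cdot\{Q_1(-k),\ldots,Q_l(-k)\}\;\cong\;N_{-k}\subseteq M_f ;
\]
and the answer ``finite'', in which case $M_f=N_{-k_0}$, or ``infinite'',
in which case $M_f$ is the union of the strictly increasing chain
$N_{-k_0}\subsetneq N_{-k_0-1}\subsetneq\cdots$.

\noindent Begin.
\begin{enumerate}
\item Form the generators $\phi(P_1),\ldots,\phi(P_m)$ and $(1-fv)e_i$ of
$I_B$.
\item Eliminate $v$, obtaining generators $Q_1(s),\ldots,Q_l(s)$ of
$A=I_B\cap D[s]^r$.
\item Find a Gr\"obner basis $G$ of $A+\sum_iD[s]fe_i$ for the order just
described. Put $c=\prod_{g\in G}c_g$, and let $\Sigma$ be the set of
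monomials $\mu$ divisible by no $\mu_g$ with $g\in G$.
\item Let $k_0\ge0$ be the least integer such that $c$ has no integer root
below $-k_0$.
\item Return $k_0$ and the $Q_i(s)$. Answer ``finite'' if each of
$e_1,\ldots,e_r$ occurs among the $\mu_g$, and ``infinite'' otherwise.
\end{enumerate}
End.
\end{alg}

In these presentations the map $M\to N_{-k}$ is $u_i\mapsto f^ke_i$, and the
inclusion $N_{-k}\subseteq N_{-k-1}$ is $e_i\mapsto fe_i$. Hence all
relations among any finite set of elements of $M_f$ can be computed. This
includes the kernel of $M\to M_f$, which was treated earlier by Tsai
\cite{Ts}; see also \cite{Br}.

Step 2 is an ordinary Gr\"obner basis computation. Indeed, $B$ is an
algebra of solvable type \cite{KW}, and the relation $vs=sv-v$ is
compatible with an order eliminating $v$. Elimination in an algebra of this
shape was introduced by Brian\c con and Maisonobe \cite{BM} for the
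annihilator of $f^s$.

Our second theorem shows that nothing comparable exists for any other open
set.

\begin{thm}\label{neg}
Fix an open set $U\subseteq X$ that is not affine. Let the input be a
presentation of a $D$-module $M$ of dimension $n+1$.
\begin{enumerate}
\item[(a)] It is undecidable whether $H^0(U,M)$ is finitely generated over
$D$, and also whether all $H^i(U,M)$ are. Both problems are
$\Sigma^0_2$-hard, so neither the positive nor the negative instances are
recursively enumerable.
\item[(b)] Even under the promise that all $H^i(U,M)$ are finitely
generated, no algorithm computes a presentation of $H^0(U,M)$ together with
the natural map $M\to H^0(U,M)$.
\end{enumerate}
\end{thm}

The dimension $n+1$ is the least possible. For holonomic $M$, the modules
$H^i(U,M)$ are holonomic and can be computed from a \v Cech complex
\cite{OTW,W}.

\section{Why the algorithm is correct}

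The first lemma refines the normal form argument of \cite{OTW}. For
$C=D_v$ it is essentially contained in \cite{OTW} and
\cite[Section 2]{Oa2}.

\begin{lem}\label{pres}
For $C=B$ and for $C=D_v$, the assignment $e_i\mapsto u_if^s$ induces an
isomorphism $C^r/I_C\cong E$.
\end{lem}

\begin{proof}
For $m\in M_f$ we have $(1-fv)(mf^s)=0$ and
$\phi(\del_i)(mf^s)=(\del_im)f^s$. Thus, for $P\in D^r$ with class
$\bar P\in M_f$, the vector $\phi(P)$ maps to $\bar Pf^s$. In particular
$I_C$ maps to zero.

Let $\theta=s$ if $C=B$, and $\theta=\del_v$ if $C=D_v$. Then
$C=\bigoplus_{a,b}\theta^av^bD$. The difference $\phi(P)-P$ has lower order
in $\del_1,\ldots,\del_n$ than $P$. By induction on this order, every
element of $C^r$ is a sum of terms $\theta^av^b\phi(P)$. The identity
\[
(1-fv)\phi(\del_i)=(\phi(\del_i)+f_iv)(1-fv)
\]
shows that $(1-fv)\phi(P)\in I_C$, that is,
\begin{equation}\label{raise}
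\phi(P)\equiv v\,\phi(fP)\pmod{I_C}.
\end{equation}
So every element of $C^r$ is congruent to a sum
$\sum_a\theta^av^b\phi(P_a)$ with a single exponent $b$. In the two cases,
the image of this sum in $E$ is
\[
\sum_as^af^{-b}\bar P_af^s
\qquad\text{and}\qquad
\sum_a(s+2)\cdots(s+a+1)f^{a-b}\bar P_af^s .
\]
In both sums the polynomials in $s$ form a basis of $K[s]$. Hence the map
is onto. If the image is zero, then every $\bar P_a$ is zero in $M_f$, so
$f^dP_a\in J$ for some $d$. By \eqref{raise} we get
$\phi(P_a)\equiv v^d\phi(f^dP_a)\equiv0$.
\end{proof}

It follows that
\begin{equation}\label{NPsi}
N=D[s]^r/A,\qquad \Psi=D[s]^r\Big/\Bigl(A+\sum_iD[s]fe_i\Bigr),\qquad
E=\bigcup_{k\ge0}t^{-k}N .
\end{equation}
Let $G$, $c$ and $\Sigma$ be as in step 3; these make sense over any $K$.
The next lemma is the usual Gr\"obner basis form of generic freeness,
whose use for such algebras goes back to Quillen \cite{Q}.

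\begin{lem}\label{free}
The $K[s,c^{-1}]$-module $\Psi[c^{-1}]$ is free with basis $\Sigma$.
\end{lem}

\begin{proof}
Let $\mu$ be divisible by $\mu_g$, where $g\in G$. Multiplying
\eqref{lead} on the left by a suitable monomial expresses $c_g\mu$, in
$\Psi$, as a $K[s]$-combination of smaller monomials. Since the order is a
well-order, $\Sigma$ spans $\Psi[c^{-1}]$.

A nontrivial relation, multiplied by a power of $c$, would give a nonzero
element of $A+\sum_iD[s]fe_i$ with leading monomial $s^a\mu$, where
$\mu\in\Sigma$. This is impossible because $G$ is a Gr\"obner basis.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Call $\lambda$ \emph{admissible} if $c(\lambda-k)\ne0$ for all integers
$k\ge1$. Let $\lambda$ be admissible.

For (i) we must show that $m\in E$ and $(s-\lambda)m\in N$ imply $m\in N$.
By \eqref{NPsi} there is a least $k\ge0$ with $t^km\in N$. Suppose that
$k\ge1$. Then
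\[
(s-\lambda+k)\,t^km=t^k(s-\lambda)m\in tN .
\]
So the class of $t^km$ in $\Psi$ is killed by $s-\lambda+k$. Being a torsion
element, it is also killed by a power of $c$, by Lemma~\ref{free}. These
two polynomials are coprime, so the class is zero. Thus $t^km\in tN$ and
$t^{k-1}m\in N$, contrary to the choice of $k$. This proves (i).

The number $\lambda-1$ is admissible too. Applying (i) to it gives
\begin{equation}\label{layer}
N_{\lambda-1}/N_\lambda\cong N/\bigl((s-\lambda+1)N+tN\bigr)
=\Psi/(s-\lambda+1)\Psi .
\end{equation}
As $c(\lambda-1)\neq0$, we may replace $\Psi$ by $\Psi[c^{-1}]$ on the
right. Now (ii) follows from Lemma~\ref{free}.

Next let $\lambda\in K$ be arbitrary. By \eqref{NPsi}, the module
$M_ff^\lambda$ is the union of the increasing chain of finitely generated
modules $N_{\lambda-k}$. Since $K$ has characteristic zero, $\lambda-k$ is
admissible for all large $k$. From there on, by (ii), the chain is constant
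if $\Sigma=\emptyset$ and strictly increasing otherwise. So each of (a),
(b) and (c) is equivalent to $\Sigma=\emptyset$.

By Lemma~\ref{free}, $\Sigma$ is empty if and only if $\Psi$ is a torsion
$K[s]$-module. This is (d), because $\Psi$ is finitely generated over
$D[s]$ and $s$ is central.

Finally, identify $L$ with $E$ by Lemma~\ref{pres}. The operators of weight
at most $0$ form the ring $\sum_{a\ge0}\del_v^aD[s]$. Those of weight at
most $-1$ form the subspace $\sum_{a\ge1}\del_v^aD[s]$. Since
$\del_vN=(s+2)tN\subseteq N$, we find
\[
F_0L/F_{-1}L=N/(s+2)tN .
\]
This module maps onto $\Psi$, and it is killed by $(s+2)b(s)$ whenever
$b\Psi=0$. Hence (d) and (e) are equivalent. \qed

\medskip
For $k\ge k_0$ the integer $-k$ is admissible. So (i) and \eqref{NPsi} give
the presentations in Algorithm~\ref{alg}. The test in step 5 says that
$\Sigma$ is empty, and (ii) justifies both answers. Therefore the algorithm
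is correct.

\medskip
\noindent{\bf Proof of Corollary \ref{multi}.}
Put $K'=K(s_1,\ldots,s_p)$ and $D'=K'\otimes_KD$. For $\lambda\in K'^p$
consider $M(\lambda)=(K'\otimes_KM_f)g^\lambda$. Let $a\in\Z_{>0}^p$. Then
$M(\lambda)$ is the localization of $\sum_iD'(u_ig^\lambda)$ at the
polynomial $g^a$. By Theorem~\ref{main} over $K'$, for any $\rho\in K'$ the
module $M(\lambda)$ is finitely generated if and only if
$M(\lambda+\rho a)$ is. The vectors $a$ span $K'^p$. So $M_f$ is finitely
generated over $D$ if and only if $M(\mathbf s)$ is finitely generated over
$D'$.

Now $M(\mathbf s)$ is the union of the modules
$V_k=\sum_iD'(f^{-k}u_ig^{\mathbf s})$. Shifting every $s_i$ by $1$ is a
semilinear bijection of $M(\mathbf s)$ that takes $V_k$ onto $V_{k-1}$.
Hence the chain becomes constant if and only if $V_0=V_{-1}$. After
clearing denominators, this is the stated equation. \qed

\section{Open sets that are not affine}

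We prove Theorem~\ref{neg} in three steps. A machine is turned into an
operator on power series in one variable. That operator is turned into a
$D$-module on the plane. Finally the plane is placed in $X$.

Two reductions leave the kernel and the cokernel of a linear map unchanged
up to isomorphism, and we shall use them repeatedly.
\begin{itemize}
\item[(R1)] If the map has components $(\Phi',\Phi'')$ and $\Phi'$ is
surjective, replace it by the restriction of $\Phi''$ to $\ker\Phi'$.
\item[(R2)] If the map is injective on a subspace, divide the source by
that subspace and the target by its image.
\end{itemize}

A \emph{counter machine} has a finite set $S$ of states, some of them
marked, an initial state $q_0$, and a finite set $\cP$ of primes $p\ge5$.
Its register holds a positive integer $\nu$. Each state carries one
instruction, with $p\in\cP$, of one of two kinds:
\begin{itemize}
\item multiply $\nu$ by $p$ and go to $q'$;
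\item if $p\mid\nu$, divide $\nu$ by $p$ and go to $q'$; otherwise go to
$q''$.
\end{itemize}
Started at $(q_0,1)$, the machine runs forever. Let $W\subseteq\N$ be the
set of times at which it is in a marked state.

Counter machines simulate Turing machines effectively
\cite[Chapters 11 and 14]{Mi}. A simulation can pass through a marked state
once for each new element of a recursively enumerable set. Finiteness of
such a set is a $\Sigma^0_2$-complete problem \cite[Chapter IV]{So}. A
simulation can also pass through a marked state just once, when a given
Turing machine halts, and then idle. This gives two facts.
\begin{itemize}
\item[(M1)] The problem whether $W$ is finite is $\Sigma_2^0$-hard.
\item[(M2)] Under the promise $|W|\le1$, it is undecidable whether
$W=\emptyset$.
\end{itemize}

The following lemma combines known devices. Conway \cite{C} encoded
machines by maps that are linear on residue classes. Berg and Meinardus
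\cite{BeM} translated the Collatz map into functional equations for power
series. Restarting a time-limited simulation in order to control all
configurations is familiar from \cite{BCN,KS}. We add weights, which allow
an exact count.

\begin{lem}\label{mahler}
From a counter machine one can compute a finite set $\cA\subset\Z_{>0}$
containing $1$, and $l'\times l$ matrices $C_a$ over
$\Q[z]\langle\del_z\rangle$ for $a\in\cA$, such that the map
\begin{equation}\label{Phi}
\Phi:K[[z]]^l\to K[[z]]^{l'},\qquad
\Phi(G)=\sum_{a\in\cA}C_a\bigl(G(z^a)\bigr),
\end{equation}
satisfies $\ker\Phi\cong\coker\Phi\cong K^W$.
\end{lem}

\begin{proof}
Adjoin a new state $*$ and put $\Omega=(S\cup\{*\})\times\Z_{>0}$. Define a
map $T:\Omega\to\Omega$ and a weight $\omega:\Omega\to\Q$ by the first
applicable line of the table below. In its first line, $(q',\nu')$ is the
successor of $(q,\nu)$ under the machine. In its third line, $p$ is chosen
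as small as possible.
\[
\begin{array}{l|c|l}
\text{condition on }(q,\nu)&T(q,\nu)&\omega(q,\nu)\\ \hline
q\in S,\ \nu\text{ even}&(q',3\nu'/2)&1/2\\
q\in S,\ \nu\text{ odd}&(*,\nu)&1\text{ if $q$ is marked, otherwise }0\\
q=*,\ p\mid\nu\text{ for some }p\in\cP&(*,\nu/p)&1\\
q=*,\ 3\mid\nu&(*,2\nu/3)&1\\
q=*&(q_0,\nu)&\nu
\end{array}
\]
Put $m=6\prod_{p\in\cP}p$. The first line lowers the exponent of $2$ in
$\nu$. The third and fourth lower the sum of the exponents of $3$ and of the
primes in $\cP$. So every orbit eventually uses the last line, and arrives
at a point $(q_0,2^\tau\kappa)$ with $\gcd(\kappa,m)=1$.

From there the orbit imitates the first $\tau$ steps of the machine, since
the factors $2$, $3$ and $\kappa$ do not affect its tests. It then passes to
$*$, erases the primes of $\cP$, changes $3^\tau$ back to $2^\tau$, and
returns to $(q_0,2^\tau\kappa)$. Thus every orbit is eventually periodic,
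and the cycles correspond bijectively to the pairs $(\tau,\kappa)$. The
product of the weights along a cycle is $\kappa$ if $\tau\in W$, and $0$
otherwise. So the cycles with product $1$ are in bijection with $W$.

On the space $K^\Omega$ of all functions, consider the operator
\[
\Theta\varphi=\varphi-\omega\cdot(\varphi\circ T).
\]
It is bijective on the subspace of functions that vanish at all periodic
points, because there the geometric series for its inverse is a finite sum
at each point. The quotient by this subspace is a product of
finite-dimensional spaces, one for each cycle. On such a factor, the kernel
and cokernel of $\Theta$ have dimension one if the product of the weights
is $1$, and vanish otherwise. Therefore
$\ker\Theta\cong\coker\Theta\cong K^W$.

It remains to put $\Theta$ in the form \eqref{Phi}. Fix a state $q$ and
$1\le i\le m$. At the points $(q,mk+i)$ with $k\ge0$, the map $T$ leads to a
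fixed state and multiplies the register by a fixed rational number. Hence
\[
T(q,mk+i)=(q',ak+b),\qquad \omega(q,mk+i)=\omega_{q,i}(k).
\]
Here $q'$ and the integers $1\le b\le a$ depend only on $(q,i)$, and
$\omega_{q,i}$ is a polynomial. Let $\cA$ consist of $1$, $m$ and all these
numbers $a$. Take unknown series $G_q$ and $G_{q,a,b}$, for all states $q$,
all $a\in\cA$ and all $1\le b\le a$. Let $\Phi$ have the components
\begin{align*}
&G_q(z)-\sum_{b=1}^az^{b-1}G_{q,a,b}(z^a)&&\text{for each }(q,a),\\
&G_{q,m,i}(z)-\omega_{q,i}(z\del_z)\,G_{q',a,b}(z)&&\text{for each }(q,i).
\end{align*}
For fixed $G_q$, the first group depends bijectively on the $G_{q,a,b}$. So
it is surjective, and its kernel is identified with $K^\Omega$ by
\[
G_q=\sum_{\nu\ge1}\varphi(q,\nu)z^{\nu-1},\qquad
G_{q,a,b}=\sum_{k\ge0}\varphi(q,ak+b)z^k .
\]
On this kernel, the coefficient of $z^k$ in the component $(q,i)$ is
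$(\Theta\varphi)(q,mk+i)$. Now apply (R1).
\end{proof}

Write $R_2=K[x,y]$, $\m=(x,y)$ and $\hO=K[[x,y]]$. Let $D_2$ be the Weyl
algebra of $R_2$, and put $\delta_0=D_2/D_2\m$. A superscript $(W)$ denotes
a direct sum of copies indexed by $W$.

We shall realize $\Phi$ at the origin of the plane. The complement of $U$
may also meet this plane in an arbitrary curve, along which a non-holonomic
module need not have a coherent localization. So we construct the module in
such a way that a prescribed polynomial already acts invertibly.

\begin{lem}\label{plane}
Let $g\in R_2$ with $g(0)\ne0$. From a counter machine one can compute a
presentation of a $D_2$-module $M_0$ of dimension $3$ such that $g$ acts
bijectively on $M_0$ and
\[
H^0_\m(M_0)=0,\qquad H^1_\m(M_0)\cong H^2_\m(M_0)\cong\delta_0^{(W)} .
\]
\end{lem}

\begin{proof}
\emph{The construction.} Take $\Phi$ from Lemma~\ref{mahler}. The ideals
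$\m^2$ and $(g^2)$ are comaximal, so we can find $z_1,z_2\in R_2$ with
\[
(z_1,z_2)\equiv(x,y)\pmod{\m^2},\qquad (z_1,z_2)\equiv(0,1)\pmod{g^2}.
\]
For $a\in\cA$ and $i=1,2$ put
\[
h_a=z_2-z_1^a,\qquad h=\prod_{a\in\cA}h_a^2,\qquad
w_i=z_i+h\,(x-z_i),\qquad w=hy .
\]
Then $h\in\m^2$, and $h_a\equiv h\equiv1$ modulo $g^2$. Consequently
\begin{equation}\label{cong}
(w_i,w)\equiv(z_i,0)\pmod h,\qquad (w_i,w)\equiv(x,y)\pmod{g^2}.
\end{equation}
Both $(z_1,z_2)$ and $(w_1,w_2)$ are formal coordinate systems at the
origin. Using the bracket $\{F,F'\}=F_xF'_y-F_yF'_x$, define first order
operators
\[
P_i=g(w_i,w)^2\,\{w_i,\,\cdot\,\}-\{w_i,w\}\in D_2\qquad(i=1,2).
\]

We identify $\hO/h_a\hO$ with $K[[z]]$ by $z_1\mapsto z$, $z_2\mapsto z^a$.
The polynomial $\Delta=\{z_1,z_2\}$ is a unit of $\hO$. The derivation
$\xi=\Delta^{-1}\{\,\cdot\,,h_1\}$ kills $h_1$ and sends $z_1$ to $1$, so it
induces $\del_z$ on $\hO/h_1\hO$. Choose $d$ so large that all the matrices
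$\tilde C_a=\Delta^dC_a(z_1,\xi)$ have entries in $D_2$.

Consider column vectors $F$, $F_a$ and $Z_a$ of length $l$, for $a\in\cA$,
and a column vector $Z$ of length $l'$. Let $\bA$ be the matrix over $D_2$
of the map that sends $\bigl(F,(F_a)_a,(Z_a)_a,Z\bigr)$ to
\begin{equation}\label{system}
\Bigl(P_2F,\quad(P_1F_a)_a,\quad(h_aZ_a+F_a-F)_a,\quad
h_1Z+\sum_a\tilde C_aF_a\Bigr).
\end{equation}
It is a square triangular matrix, of size $e$ say. Its diagonal entries are
among $P_1$, $P_2$ and the $h_a$, all of which are nonconstant. Right
multiplication by $\bA$ on row vectors is therefore injective, and we
define $M_0$ by the exact sequence
\begin{equation}\label{res}
0\longrightarrow D_2^e\xrightarrow{\ \cdot\bA\ }D_2^e\longrightarrow M_0
\longrightarrow0 .
\end{equation}
This module is an iterated extension of the modules $D_2/D_2P$, where $P$
runs through the diagonal entries. So it has dimension $3$.

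\emph{The action of $g$.} By \eqref{cong}, the polynomial $g$ divides
$g(w_i,w)$, and $\{w_i,w\}\equiv1$ modulo $g$. Hence every diagonal entry
of $\bA$ has the form $\pm1+Q$ with
\[
Q\in gR_2+g^2R_2\,\del_x+g^2R_2\,\del_y .
\]
Such a $Q$ satisfies $Qg^k\in g^{k+1}D_2$ for all $k\geq0$, so
$Q^k\in g^kD_2$ by induction. Moreover $Pg^k\in gD_2$ for any $P\in D_2$ of
order less than $k$. Thus right multiplication by $Q$ is locally nilpotent
on $D_2/gD_2$. It follows that right multiplication by $\bA$ is bijective
on $(D_2/gD_2)^e$. The snake lemma, applied to left multiplication by $g$
on \eqref{res}, shows that $g$ is bijective on $M_0$.

\emph{Formal solutions.} Let $\psi\in y\hO$ be the series with
$\del\psi/\del y=g^{-2}$. Put
$\varepsilon_i=\exp\psi(w_i,w)\in1+w\hO$. By the chain rule,
$\{w_i,\varepsilon_i\}=\varepsilon_i\,g(w_i,w)^{-2}\{w_i,w\}$, and hence
\[
P_i(\varepsilon_iF)=\varepsilon_i\,g(w_i,w)^2\,\{w_i,F\}\qquad(F\in\hO).
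\]
The factor $\varepsilon_ig(w_i,w)^2$ is a unit. In the coordinates
$(w_1,w_2)$, the derivation $\{w_i,\,\cdot\,\}$ is a unit times the partial
derivative in the other coordinate. So $P_i$ is surjective on $\hO$, with
kernel $\varepsilon_iK[[w_i]]$.

Now let $\bA$ act on $\hO^e$ as in \eqref{system}. By (R1) we may drop the
first two groups of components and substitute
\[
F=\varepsilon_2G(w_2),\qquad F_a=\varepsilon_1H_a(w_1),\qquad
\text{with }G,H_a\in K[[z]]^l .
\]
By (R2) we may drop $Z_a$ and $Z$, and read the last two groups modulo $h_a$
and $h_1$, respectively. By \eqref{cong}, reduction modulo $h_a$ sends $w$
to $0$, $\varepsilon_i$ to $1$, $w_1$ to $z$ and $w_2$ to $z^a$. We are left
with the map
\[
\bigl(G,(H_a)_a\bigr)\longmapsto
\Bigl(\bigl(H_a(z)-G(z^a)\bigr)_a,\ \ \bar\Delta^d\sum_aC_aH_a\Bigr),
\]
where $\bar\Delta\in K[[z]]$ is a unit. One more use of (R1) gives
$\bar\Delta^d\Phi$. So the kernel and cokernel of $\bA$ on $\hO^e$ are both
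isomorphic to $K^W$.

\emph{Local cohomology.} As $D_2$ is a free $R_2$-module, $H^i_\m(D_2)$
vanishes for $i\neq2$. Hence \eqref{res} gives $H^0_\m(M_0)=0$ and an exact
sequence
\[
0\to H^1_\m(M_0)\to H^2_\m(D_2)^e\xrightarrow{\ \cdot\bA\ }H^2_\m(D_2)^e\to
H^2_\m(M_0)\to0 .
\]
Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT} says that taking the
subspace killed by $\m$ is an equivalence from $\m$-torsion $D_2$-modules to
vector spaces, under which $\delta_0$ corresponds to $K$. For
$H^2_\m(D_2)=H^2_\m(R_2)\otimes_{R_2}D_2$, this subspace is the right module
$D_2/\m D_2$. So $H^1_\m(M_0)$ and $H^2_\m(M_0)$ are direct sums of copies
of $\delta_0$. The numbers of copies are the dimensions of the kernel and
the cokernel of $\cdot\bA$ on $(D_2/\m D_2)^e$.

The pairing $(P,F)\mapsto(PF)(0)$ identifies $\hO$ with the full dual of
$D_2/\m D_2$. The transpose of $\cdot\bA$ is the action of $\bA$ on $\hO^e$.
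Thus the kernel and cokernel in question both have dual $K^W$. Their
dimensions are at most countable, so both equal $|W|$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{neg}.}
Let $Y=X\setminus U$. Since $U$ is not affine, $Y$ has an irreducible
component of codimension at least two. Over $\bar K$, choose a point of $Y$
at which $Y$ has dimension at most $n-2$. For a general plane $\Pi$ through
this point, the point is isolated in $Y\cap\Pi$.

These data are defined over a finite extension $K'$ of $K$, over which we
work for the moment. Choose affine coordinates $x,y,x_3,\ldots,x_n$ in which
the point is the origin and $\Pi=\{x_3=\cdots=x_n=0\}$. Then $Y\cap\Pi$ is
the disjoint union of $\{0\}$ and a closed set $Y'$. Choose $g\in K'[x,y]$
vanishing on $Y'$ with $g(0)\neq0$. All these choices depend only on $U$.

Given a counter machine, take $M_0$ from Lemma~\ref{plane} and put
$M=M_0[\del_3,\ldots,\del_n]$, the direct image under $\Pi\hookrightarrow X$.
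It is presented by the rows of $\bA$ and the vectors $x_ke_i$ with $k\ge3$,
and it has dimension $n+1$. Since $M$ is supported on $\Pi$,
\[
H^i_Y(M)=H^i_{Y\cap\Pi}(M)=H^i_{\{0\}}(M)\oplus H^i_{Y'}(M).
\]
On the last summand $g$ acts both bijectively and locally nilpotently, so
that summand is zero. The other one is
$H^i_\m(M_0)[\del_3,\ldots,\del_n]$. Put
$\delta=\delta_0[\del_3,\ldots,\del_n]$. The long exact sequence of local
cohomology now gives
\[
0\to M\to H^0(U,M)\to\delta^{(W)}\to0,\qquad H^1(U,M)\cong\delta^{(W)},
\]
and $H^i(U,M)=0$ for $i\ge2$.

Return to the original coordinates and restrict scalars from $K'$ to $K$.
This is effective on presentations. It changes neither the dimension of $M$
nor the formulas above, and $\delta$ remains nonzero and finitely generated.

Each of the two properties in (a) is therefore equivalent to the
finiteness of $W$, and (a) follows from (M1).

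If $|W|\le1$, then $M$ satisfies the promise in (b). The map
$M\to H^0(U,M)$ is onto if and only if $W=\emptyset$. Surjectivity of a
given map of finitely presented $D$-modules can be tested with Gr\"obner
bases. So (b) follows from (M2). \qed

\section{Two examples}

We take $n=2$, variables $x,y$, $f=x$ and $M=D/DP$. Both examples can be
done by hand. Suppose that $\tilde P=x^{s+k}Px^{-s}$ lies in $D[s]$. Then
$A$ consists of the operators $Q$ such that $x^dQ\in D[s]\tilde P$ for some
$d$. So $A=D[s]\tilde P$ provided that right multiplication by $\tilde P$ is
injective on
\[
D[s]/xD[s]=\bigoplus_{i\ge0}\del_x^i\,K[s,y]\langle\del_y\rangle .
\]

\begin{ex}
Let $P=a\del_x-\del_y^2$, where $a=1$ or $a=y$. Then
$\tilde P=a(x\del_x-s)-x\del_y^2$. For $Q\in K[s,y]\langle\del_y\rangle$,
right multiplication by $\tilde P$ sends $\del_x^iQ$ to
$(i-s)\del_x^iQa-i\del_x^{i-1}Q\del_y^2$, so it is injective. In step 3 we
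obtain $G=\{x,(s+1)a\}$. Thus $c=s+1$ and $k_0=1$, and
\[
N_{-k}\cong D/D\bigl(a(x\del_x+k)-x\del_y^2\bigr)\qquad(k\ge1).
\]
The formula fails for $k=0$, where it gives only the relation $xP$.

For $a=1$ the answer is ``finite''. So $M_x=N_{-1}$, although $M$ is not
holonomic on any nonempty open set. For $a=y$ the answer is ``infinite''. By
\eqref{layer}, each quotient $N_{-k-1}/N_{-k}$ with $k\ge1$ is
$D/D\cdot\{x,y\}$. The two operators have the same principal symbol. Hence
the conditions of Theorem~\ref{main} cannot be read off from the
characteristic cycle of $M$.
\end{ex}

\begin{ex}
Let $P=x\del_x-y$, which annihilates $x^y$. Here $\tilde P=x\del_x-s-y$
acts by $\del_x^iQ\mapsto\del_x^iQ(i-s-y)$, again injectively. We find
$G=\{x,y+s+1\}$, $c=1$ and $k_0=0$. The answer is ``infinite'', and
\[
N_{-k-1}/N_{-k}\cong D/D\cdot\{x,y-k\}\qquad(k\ge0).
\]

Now take $K=\mathbb C$. A bounded open set contains only finitely many of
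the points $(0,k)$, so the analytification of $M_x$ is a coherent analytic
$\mathcal D$-module. On the other hand, the analytification of $\Psi$ is
$\mathcal D/\mathcal Dx$, and $b(s)$ sends its generator to the class of
$b(-y-1)$. So there is no local $b$-function at any point of the line $x=0$.
Thus the implication (a)$\Rightarrow$(d) of Theorem~\ref{main} is special to
the algebraic category.
\end{ex}

\end{document}
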